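\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Wronsk}{Wronsk}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
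\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}

\title{On the Subspace Theorem for solutions of algebraic differential equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We prove Schmidt's Subspace Theorem over \(\Qb(t)\) for linear forms whose coefficients are Laurent series solving arbitrary, non-linear, algebraic differential equations. The proof uses as a black box Vojta's height inequality, established in a recent preprint of OpenAI.

For Diophantine approximation, this answers a question raised by Kolchin in 1959, in every dimension, for series with algebraic coefficients. For differential algebra, it shows that the Pad\'e--Hermite approximants of such series are always almost normal, and that these series have no Ostrowski gaps.
\end{abstract}
\maketitle

\section*{Introduction}
This paper deals with the approximation problem from which \textsl{differentially homogeneous polynomials} arose. Kolchin \cite{Kolchin} proved a Liouville inequality for power series solutions of algebraic differential equations, with an exponent depending on the equation, and asked whether Roth's exponent \(2+\varepsilon\) holds. While studying the work of Kolchin and Osgood, Schmidt \cite{Schmidt} was led to count differentially homogeneous polynomials. Their structure is now known, thanks to Reinhart \cite{Reinhart} and Etesse \cite{E1}, \cite{E2}. Kolchin's question itself was settled for \textsl{linear} equations by D.~and G.~Chudnovsky \cite{CC} and by Osgood \cite{Osgood}. Their Wronskian arguments need a finite-dimensional vector space of solutions.

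We treat arbitrary equations, and obtain the full Subspace Theorem. Set \(K:=\Qb(t)\), and let \(K_{p}\) be its completion at a point \(p\in\P^{1}(\Qb)\). For \(x\in K^{m}\setminus\{0\}\), set \(\ord_{p}x:=\min_{j}\ord_{p}x_{j}\) and \(h(x):=-\sum_{p}\ord_{p}x\).

\begin{theorem*}[Main Theorem]
Let \(S\subset\P^{1}(\Qb)\) be finite. For \(p\in S\), let \(\ell_{p,1},\dotsc,\ell_{p,m}\) be linearly independent linear forms in \(m\) variables, whose coefficients lie in \(K_{p}\) and are differentially algebraic over \(K\). For any \(\varepsilon>0\), there exist a constant \(C\) and finitely many proper subspaces of \(K^{m}\) outside of which
\[
\sum_{p\in S}\sum_{j=1}^{m}\big(\ord_{p}\ell_{p,j}(x)-\ord_{p}x\big)\leq(m+\varepsilon)h(x)+C.
\]
\end{theorem*}

Section \ref{se: appli} derives the following consequences.

\begin{corollary*}
Let \(f_{1},\dotsc,f_{m}\in\Qb((t))\) be differentially algebraic and linearly independent over \(K\). For any \(\varepsilon>0\), there exists \(C\) such that all non-zero polynomials \(A_{1},\dotsc,A_{m}\) satisfy
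\[
\ord_{0}(A_{1}f_{1}+\dotsb+A_{m}f_{m})\leq\sum_{j}\deg A_{j}+\varepsilon\max_{j}\deg A_{j}+C.
\]
In particular, if \(f=\sum_{j}a_{j}t^{n_{j}}\), with \(a_{j}\in\Qb^{\times}\) and \(n_{j}\) increasing, is differentially algebraic and not rational, then its approximation exponent by rational functions is \(2\), and \(n_{j+1}/n_{j}\to1\).
\end{corollary*}

The main term is optimal, since linear algebra always produces a combination vanishing to order \(\sum_{j}n_{j}\) with \(\deg A_{j}\leq n_{j}\).

Real weights attached to the forms \(\ell_{p,j}\) define a sequence \((\cE_{N})_{N\in\N}\) of vector bundles on \(\P^{1}\), with generic fiber \(K^{m}\) (see Section \ref{sse: reformulation}). In the spirit of Faltings and W\"ustholz \cite{FW}, what we actually prove is the following statement.

\begin{theorem*}[Reformulation of the Main Theorem]
Fix the weights and \(\varepsilon>0\). As \(N\) varies, only finitely many subspaces of \(K^{m}\) occur as a step of the Harder--Narasimhan filtration of \(\cE_{N}\) at which the slope drops by at least \(\varepsilon N\).
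\end{theorem*}

The proof has one deep input: Vojta's conjecture with truncated counting function \cite{Vojta}, for rational points. This is Theorem A of the very recent preprint \cite{OAI}. We state it as Theorem \ref{thm: vojta} and do not re-examine its proof; a reader who does not wish to rely on \cite{OAI} should regard the statements above as consequences of Vojta's conjecture. It enters only through Lemma \ref{lemma: vojta}, which is the reason why we work over \(\Qb\). The results of Sections \ref{sse: linear} and \ref{se: link} do not depend on it. Our constants are not effective.

Here is an outline of the argument. One reduces to a sequence of lines \(x_{N}\) which strongly destabilize \(\cE_{N}\), and one must show that it is constant. In Section \ref{se: link}, a count of homogeneous differential polynomials shows that the \(x_{N}\) solve one fixed system of algebraic differential equations. They are thus Zariski dense rational integral curves of a vector field on an algebraic variety. In Section \ref{se: fields}, we show that this variety is fibered in such a way that the vector field is linear on the fibers, while no good approximation takes place on the base. This allows one to replace the coefficients of the \(\ell_{p,j}\) by solutions of linear equations, a case treated in Section \ref{sse: linear}.

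\section{Linear forms with differentially algebraic coefficients}

\subsection{Definitions and first properties}\label{sse: def}
The derivation \(\delta:=d/dt\) preserves the valuation ring of each \(K_{p}\), and lowers orders by at most one. An element of a differential field containing \(K\) is \textsl{differentially algebraic} if it solves a non-zero polynomial differential equation over \(K\), and \textsl{\(D\)-finite} if this equation can be taken linear. We use two classical facts.
\begin{itemize}
\item Finitely many differentially algebraic elements lie in a finitely generated \(K\)-algebra stable under \(\delta\): invert the separants of their minimal equations.
\item The coefficients of a differentially algebraic element of \(K_{p}\) lie in a number field, as the equation eventually determines them recursively.
\end{itemize}

To handle sequences, fix a non-principal ultrafilter on \(\N\). Limits, and the expression ``almost all \(N\)'', refer to it. Sequences which agree for almost all \(N\) are identified.

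\begin{definition}
Let \(\cK\) be the differential field of sequences \(a=(a_{N})\) in \(K\) with \(\deg a_{N}=O(N)\). For any sequence \(a\) in \(K_{p}\), set
\[
v_{p}(a):=\lim\frac{\ord_{p}a_{N}}{N}\in\R\cup\{\pm\infty\}.
\]
\end{definition}

On \(\cK\), this is a real valuation. It vanishes on non-zero constant sequences, and \(v_{p}(\delta a)\geq v_{p}(a)\). The \textsl{product formula} will be used as follows: if \(0\neq a\in\cK\), and if the poles of \(a_{N}\) outside \(S\) are bounded by a fixed divisor, then \(\sum_{p\in S}v_{p}(a)\leq0\).

\subsection{Reformulation via vector bundles on the line}\label{sse: reformulation}
Adding coordinate forms if necessary, assume that \(\infty\in S\). Given real weights \(c_{p,j}\), let \(\cE_{N}\) be the vector bundle on \(\P^{1}\) which equals \(\O^{m}\) outside \(S\), and whose stalk at \(p\in S\) is
\[
\{y\in K^{m}\ |\ \ord_{p}\ell_{p,j}(y)\geq c_{p,j}N\text{ for all }j\}.
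\]
Split it into line bundles of degrees \(d_{1}(N)\geq\dotsb\geq d_{m}(N)\), and set \(\lambda_{b}:=\lim d_{b}(N)/N\). Then \(\sum_{b}\lambda_{b}=-\sum_{p,j}c_{p,j}\). Generators of the summands over the affine line form a basis \(e_{1},\dotsc,e_{m}\) of \(\cK^{m}\), without poles outside \(S\), such that
\begin{equation}\label{eq: basis}
v_{p}(\ell_{p,j}(e_{b}))\geq c_{p,j}\quad(p\neq\infty),\qquad v_{\infty}(\ell_{\infty,j}(e_{b}))\geq c_{\infty,j}+\lambda_{b}.
\end{equation}
If \(\lambda_{1}>\lambda_{2}\), the point \(x:=[e_{1}]\in\P^{m-1}(\cK)\) is called the \textsl{dominant line}. By uniqueness of the Harder--Narasimhan filtration, almost all its terms are defined over one number field.

\begin{theorem}\label{thm: key}
For any forms, weights and ultrafilter as above, a dominant line is constant, i.e. lies in \(\P^{m-1}(K)\).
\end{theorem}

\begin{proof}[Proof of the two theorems of the Introduction, granting Theorem \ref{thm: key}]
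Suppose that the Reformulation fails. There are then pairwise distinct steps \(U_{N}\) of a same rank \(r\), indexed by an infinite set of integers. Choose an ultrafilter containing this set. Up to a modification of bounded length, \(\Lambda^{r}\cE_{N}\) is the bundle attached to the wedge products of the forms and to the sums of the weights. The lines \(\Lambda^{r}U_{N}\) form its dominant line. They are thus almost all equal, which is absurd.

Suppose now that the Main Theorem fails. As \(K\) is countable, there is a sequence of vectors which eventually leaves each proper subspace, and violates the inequality for constants \(C\to\infty\). After extraction, index it by the value \(N\) of the left-hand side, and choose an ultrafilter containing the set of these values. Set
\[
c_{p,j}:=\lim\frac{\ord_{p}\ell_{p,j}(x_{N})-\ord_{p}x_{N}}{N}\geq0,\qquad\eta:=\lim\frac{h(x_{N})}{N}\leq\frac{1}{m+\varepsilon}.
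\]
These weights sum up to \(1\), and the line \(Kx_{N}\) has degree \(-h(x_{N})+o(N)\) in \(\cE_{N}\). Hence \(\lambda_{m}\leq-1/m<-\eta\leq\lambda_{1}\). Let \(r\) satisfy \(\lambda_{r+1}<-\eta\leq\lambda_{r}\). For almost all \(N\), the vector \(x_{N}\) lies in the Harder--Narasimhan step of rank \(r\). The Reformulation leaves finitely many possibilities for this step, a contradiction.
\end{proof}

Shifting all the weights at one point twists \(\cE_{N}\) by a line bundle, up to a modification of bounded length. When proving Theorem \ref{thm: key}, one may therefore assume that \(\sum_{j}c_{p,j}=0\) for each \(p\), so that \(\sum_{b}\lambda_{b}=0\).

\subsection{The linear case}\label{sse: linear}
The next proof adapts the Wronskian method of \cite{CC}, \cite{Osgood} and \cite{Steinmetz}.

\begin{proposition}\label{prop: linear}
Theorem \ref{thm: key} holds if the coefficients of the \(\ell_{p,j}\) are \(D\)-finite.
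\end{proposition}

\begin{proof}
Choose a linear equation over \(K\) solved by \(1\) and by all the coefficients. In a Picard--Vessiot field \(\mathcal{P}\) for it, let \(\Sigma_{s}\) be the \(\Qb\)-span of the products of \(s\) solutions. Fix \(\eta>0\). As \(\dim\Sigma_{s}\) grows polynomially, there exists \(s\) with \(\dim\Sigma_{s-1}\geq(1-\eta)\sigma\), where \(\sigma:=\dim\Sigma_{s}\). Let \(f_{1},\dotsc,f_{\sigma}\) be a basis of \(\Sigma_{s}\), and attach to \(y\in K^{m}\) the row \(R(y):=(f_{a}y_{j})_{a,j}\in\mathcal{P}^{m\sigma}\).

For a given \(N\), let \(\rho_{b}\) be the dimension of the \(\mathcal{P}\)-span of \(R(e_{1}),\dotsc,R(e_{b})\) and of all their derivatives. It has the same value for almost all \(N\). This span is stable under \(\delta\), so its annihilator is spanned by constant vectors. Thus \(m\sigma-\rho_{b}\) is the dimension of the \(\Qb\)-space of linear forms with coefficients in \(\Sigma_{s}\) which kill \(e_{1},\dotsc,e_{b}\). Such a form is determined by \(m-b\) suitably chosen coefficients, whence \(\rho_{b}\geq b\sigma\) and \(\rho_{m}=m\sigma\).

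The rows \(\delta^{i}R(e_{b})\), for \(0\leq i<r_{b}:=\rho_{b}-\rho_{b-1}\), form a basis of \(\mathcal{P}^{m\sigma}\). Let \(W\neq0\) be their determinant divided by \(\Wronsk(f_{1},\dotsc,f_{\sigma})^{m}\). By Galois invariance, \(W\) is a fixed differential polynomial over \(K\) in the \(e_{b}\), homogeneous of degree \(r_{b}\) in \(e_{b}\).

For \(p\in S\), embed \(\mathcal{P}\) in a Picard--Vessiot extension of \(K_{p}\). As \(g\) runs over a basis of \(\Sigma_{s-1}\), the forms \(g\ell_{p,j}\) are independent over \(\Qb\) and have their coefficients in \(\Sigma_{s}\). After constant column operations, each of them thus provides a column \((\delta^{i}(g\ell_{p,j}(e_{b})))_{b,i}\). Write \(W\) as a polynomial over \(K_{p}\) in the \(\delta^{i}(\ell_{p,j}(e_{b}))\). Each monomial has total degree \(m\sigma\) and, for each \(j\), degree at least \((1-\eta)\sigma\) in the variables of index \(j\). By \eqref{eq: basis} and the product formula, for a constant \(C\) depending only on the weights,
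\[
C\eta\sigma\geq\sum_{b}r_{b}\lambda_{b}=\sum_{b<m}(\rho_{b}-b\sigma)(\lambda_{b}-\lambda_{b+1})\geq(\rho_{1}-\sigma)(\lambda_{1}-\lambda_{2}).
\]
For \(\eta\) small, this gives \(\rho_{1}<2\sigma\). The forms with coefficients in \(\Sigma_{s}\) which kill \(e_{1}\) then make up a \(\Qb\)-space of dimension \(>(m-2)\sigma\), so they have rank \(m-1\) over \(\mathcal{P}\). Expand their coefficients in a \(K\)-basis of \(K\Sigma_{s}\). One finds that \(x_{N}\) is cut out by linear forms with coefficients in a fixed finite-dimensional \(\Qb\)-subspace of \(K\). Hence \(h(x_{N})=O(1)\).

Represent \(x_{N}\) by polynomials of bounded degree. Each \(\ell_{p,j}(x_{N})\) is then either zero for almost all \(N\), or of bounded order for almost all \(N\). Fix one non-zero \(y\in K^{m}\) killed by all the forms of the first kind, for instance a suitable term of the sequence. The degree of \(Ky\) in \(\cE_{N}\) is at least \(d_{1}(N)-O(1)>d_{2}(N)\). Therefore \(x_{N}=[y]\) for almost all \(N\).
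\end{proof}

\section{Link with homogeneous differential polynomials}\label{se: link}

\subsection{Dominant lines are differentially algebraic}
The weights of differential monomials concentrate exponentially fast, whereas the derivatives of the coefficients generate an algebra of polynomial growth. We play these two facts against each other. Concentration on jet spaces goes back to Demailly \cite{Demailly}; see also \cite[Section 2]{GHX}.

\begin{theorem}\label{thm: DA}
The affine coordinates of a dominant line are differentially algebraic over \(K\).
\end{theorem}

\begin{proof}
Fix \(\eta>0\) with \(2m(|S|+1)\eta<\lambda_{1}-\lambda_{2}\). Let \(d\) be large, and set
\[
k:=d^{2},\qquad\cV:=(K[T]/(T^{k}))^{m},\qquad D:=(mk)^{d}/d!.
\]
For a vector \(y\), write \(J(y):=\sum_{i<k}\delta^{i}y\,T^{i}/i!\). The dual of \(S^{d}\cV\) is the space of homogeneous differential polynomials of degree \(d\) and order \(<k\).

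\textsl{A small subspace.} For \(p\in S\), let \((g_{p,j})_{j}\) be the basis dual to \((\ell_{p,j})_{j}\). The vectors \(T^{i}J(g_{p,j})\) form a basis of \(\cV\otimes K_{p}\). Give them the weights \(c_{p,j}\), and call a monomial of degree \(d\) in them \textsl{bad} if its weight is \(<-\eta d\). The number of monomials with partial degrees \(n_{1},\dotsc,n_{m}\) is
\[
\prod_{j}\binom{k+n_{j}-1}{n_{j}}\leq\frac{3k^{d}}{n_{1}!\dotsb n_{m}!}.
\]
By Hoeffding's inequality, at most \(3e^{-cd}D\) monomials are bad, with \(c>0\) independent of \(d\).

The entries of the \(g_{p,j}\) lie in a finitely generated \(K\)-algebra stable under \(\delta\). The coordinates of a monomial have degree \(O(dk)\) in its generators, so they span a \(K\)-space of dimension \(d^{O(1)}\). There is accordingly a \(K\)-subspace \(\mathcal{W}\subset S^{d}\cV\) such that each \(\mathcal{W}\otimes K_{p}\) contains all the bad monomials, and
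\begin{equation}\label{eq: small}
\dim\mathcal{W}\leq d^{O(1)}e^{-cd}D.
\end{equation}

\textsl{The product formula.} Give the basis \((T^{i}J(e_{b}))\) of \(\cV\otimes\cK\) the weights \(\lambda_{b}\). Let \(w\) be a monomial of degree \(d\) in this basis, and let \(P\) be a \(K\)-linear form vanishing on \(\mathcal{W}\). Up to rational factors, the coordinates of \(T^{i}J(e_{b})\) along the vectors \(T^{i'}J(g_{p,j})\) are derivatives of \(\ell_{p,j}(e_{b})\). As \(P\) kills the bad monomials, \eqref{eq: basis} yields
\[
\sum_{p\in S}v_{p}(P(w))\geq\operatorname{weight}(w)-|S|\eta d.
\]
Hence \(\mathcal{W}\otimes\cK\) contains all the monomials of weight \(>|S|\eta d\). This remains true for any basis adapted to the flag \(\cV_{1}\subset\dotsb\subset\cV_{m}\), where \(\cV_{b}:=\sum_{a\leq b}\cK[T]J(e_{a})\), if the basis vectors in \(\cV_{b}\setminus\cV_{b-1}\) receive the weight \(\lambda_{b}\).

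\textsl{Moving the line.} Suppose that the theorem fails. Reordering the coordinates, write \(x=[y]\) with \(y=(1,\xi,\dotsc)\) and \(\xi\) differentially transcendental. Set \(w_{0}:=J(y)\), so that \(\cV_{1}=\cK[T]w_{0}\).

The \(K\)-derivations of \(\cK\) act as derivations of \(S^{\bullet}\cV\otimes\cK\), and preserve \(\mathcal{W}\otimes\cK\). Their values on \(\xi,\dotsc,\delta^{k-1}\xi\) can be prescribed freely. So there are \(k\) of them, \(\partial_{1},\dotsc,\partial_{k}\), such that the vectors \(w_{i}:=\partial_{i}w_{0}\) are independent. These vectors have first coordinate zero, so they remain independent modulo \(\cV_{1}\). After a linear change of the \(\partial_{i}\), one may assume that \(w_{0},w_{1},\dotsc,w_{k}\) belong to a basis adapted to the flag. The vectors \(w_{1},\dotsc,w_{k}\) have weight at most \(\lambda_{2}\).

Set \(r:=\lceil d/2m\rceil\). Call a monomial of degree \(d\) in this basis \textsl{typical} if it is not divisible by \(w_{0}\), has weight \(\geq-\eta d\), and can be written \(w_{i_{1}}\dotsb w_{i_{r}}w'\) with \(1\leq i_{1},\dotsc,i_{r}\leq k\). A random word of length \(d\) in the \(mk\) basis vectors yields a typical monomial with probability tending to \(1\). So there are at least \(D/2\) typical monomials.

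For each of them, the monomial \(w_{0}^{r}w'\) has weight at least \(r(\lambda_{1}-\lambda_{2})-\eta d>|S|\eta d\). Therefore \(\mathcal{W}\otimes\cK\) contains
\[
\partial_{i_{1}}\dotsb\partial_{i_{r}}(w_{0}^{r}w')\equiv r!\,w_{i_{1}}\dotsb w_{i_{r}}w'\pmod{w_{0}}.
\]
It follows that \(\dim\mathcal{W}\geq D/2\), which contradicts \eqref{eq: small}.
\end{proof}

\section{Differential fields of rational solutions, and their linearity}\label{se: fields}
Call a field \(K\subset L\subset\cK\) \textsl{arithmetic} if it is finitely generated over \(K\) as a field, and if each of its elements is a sequence defined over a single number field. By Theorem \ref{thm: DA}, the differential field generated by a dominant line is arithmetic.

\subsection{Degrees, and Vojta's inequality}
Let \(L\) be arithmetic. A \textsl{model} of \(L\) is a smooth projective \(K\)-variety \(X\) with function field \(L\). It is geometrically integral, as \(K\) is algebraically closed in \(\cK\). The inclusion \(L\subset\cK\) provides points \(s_{N}\in X(K)\), almost all of which avoid any given proper closed subset. View them as sections of a projective family over \(\P^{1}\) extending \(X\). For a line bundle \(H\) and an effective divisor \(B\) on \(X\), extended to a suitable such family, set
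\[
\deg H:=\lim\frac{\deg s_{N}^{*}H}{N},\qquad\overline{n}(B):=\lim\frac{|s_{N}^{-1}(B)|}{N}.
\]
These numbers are finite, independent of the extensions, and compatible with dominant pull-backs. If \(b\) is an equation of \(B\) at the center of \(v_{p}\) on \(X\), then the point \(p\) contributes \(v_{p}(b)\) to \(\deg B\), and nothing to \(\overline{n}(B)\). Hence
\begin{equation}\label{eq: trunc}
\deg B\geq\overline{n}(B)+v_{p}(b)\geq0.
\end{equation}

In particular, \(\deg\) is non-negative on ample bundles, so it vanishes on numerically trivial ones. By \cite{BDPP}, it is given by a Galois invariant movable curve class on \(X_{\overline{K}}\). Slopes of sheaves will refer to this class; Harder--Narasimhan filtrations, being unique, are defined over \(K\). Two known results will be used.
\begin{itemize}
\item The slopes \(\mu_{\max}\) and \(\mu_{\min}\) are additive under reflexive tensor products \cite[Theorem 4.2]{GKP}.
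\item A foliation with \(\mu_{\min}>0\) is algebraic, and the closures of its general leaves are rationally connected \cite[Theorem 1.1]{CP}.
\end{itemize}

We also need the following statement, which is the case of rational points in \cite[Conjecture 2.3]{Vojta}. Here \(N^{(1)}\) is the counting function truncated at level one.

\begin{theorem}[{\cite[Theorem A]{OAI}; see also \cite[Theorem 2.2]{Cond}}]\label{thm: vojta}
Let \(\mathcal{Y}\) be a smooth projective variety over a number field \(k_{0}\), \(\mathcal{D}\) a reduced normal crossing divisor, \(A\) an ample line bundle, and \(\varepsilon>0\). For all \(P\in\mathcal{Y}(k_{0})\) outside a proper closed subset,
\[
h_{K_{\mathcal{Y}}+\mathcal{D}}(P)\leq N^{(1)}(\mathcal{D},P)+\varepsilon h_{A}(P)+O(1).
\]
\end{theorem}

\begin{lemma}\label{lemma: vojta}
If \(\Delta\) is a simple normal crossing divisor on a model \(Y\) of an arithmetic field, then \(\deg(K_{Y}+\Delta)\leq\overline{n}(\Delta)\).
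\end{lemma}

\begin{proof}
Extend \((Y,\Delta)\) to a smooth projective normal crossing pair \((\mathcal{Y},\mathcal{D})\) over \(\P^{1}\). This pair and the sections \(s_{N}\) are defined over one number field \(k_{0}\). Fix \(\varepsilon\). Almost all \(s_{N}\) are not contained in \(\mathcal{D}\), nor in the exceptional set of Theorem \ref{thm: vojta}. Fix such an \(N\), and apply that theorem to the points \(s_{N}(z)\), \(z\in\P^{1}(k_{0})\). One has
\[
N^{(1)}(\mathcal{D},s_{N}(z))\leq|s_{N}^{-1}(\mathcal{D})|\,h(z)+O_{N}(1).
\]
Letting \(h(z)\to\infty\) gives \(\deg s_{N}^{*}(K_{\mathcal{Y}}+\mathcal{D})\leq|s_{N}^{-1}(\mathcal{D})|+\varepsilon\deg s_{N}^{*}A\). Divide by \(N\), pass to the limit, and let \(\varepsilon\to0\).
\end{proof}

\begin{lemma}\label{lemma: forms}
Let \(X\) be a model of an arithmetic field \(L\), and let \(K\subset L'\subset L\) have transcendence degree \(q\). Let \(\cN\subset\Omega_{X}^{q}\) be the saturated invertible subsheaf generated by \(\Omega^{q}_{L'/K}\), and \(\omega\) a generator of \(\cN\) at the center of \(v_{p}\). Suppose that
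\[
\omega=\sum_{i}g_{i}\dlog a_{i,1}\wedge\dotsb\wedge\dlog a_{i,q},\qquad g_{i},a_{i,j}\in L^{\times},\quad v_{p}(g_{i})\geq\alpha.
\]
Then \(\deg\cN\leq-\alpha\).
\end{lemma}

\begin{proof}
By weak toroidalization \cite{ADK}, there is a toroidal, hence log smooth, morphism \(\pi\colon(X',\Delta')\to(Y,\Delta)\) of simple normal crossing pairs, where \(X'\) is a model of \(L\) dominating \(X\), \(Y\) is a model of \(L'\), and \(\Delta'\) contains the divisors of the \(a_{i,j}\). Then \(\pi^{*}(K_{Y}+\Delta)\) is a sub-bundle of \(\Omega^{q}_{X'}(\log\Delta')\). So the pull-back of \(\cN\) is \(\pi^{*}(K_{Y}+\Delta)-B\), with \(B\geq0\).

A generator of \(\pi^{*}(K_{Y}+\Delta)\) has a non-zero residue along each component of \(\pi^{-1}(\Delta)\), whereas sections of \(\cN\) are regular forms. Thus \(B\) contains \(\pi^{-1}(\Delta)\), and \(\overline{n}(B)\geq\overline{n}(\Delta)\). The forms \(\dlog a_{i,j}\) are sections of \(\Omega_{X'}(\log\Delta')\), so a local equation \(b\) of \(B\) satisfies \(v_{p}(b)\geq\alpha\). One concludes with \eqref{eq: trunc} and Lemma \ref{lemma: vojta}.
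\end{proof}

\subsection{Local study: a model on which the derivation is regular}\label{sse: local}
Fix \(p\in S\) and a local parameter \(\tau\in K\), and write \(v:=v_{p}\). In this Section \ref{sse: local}, differential polynomials are written with \(\theta:=\tau\,d/d\tau\), which is a \(K\)-multiple of \(\delta\).

\subsubsection{Coefficient fields}
Let \(\mathbf{d}\supset\Qb\) be a differentially closed field. Endow \(\mathbf{c}:=\mathbf{d}((\hbar))\) with the derivation \(\partial\) equal to \(\hbar\) times the coefficientwise one. Solving term by term, one sees that non-zero linear differential operators over \(\mathbf{c}\) are surjective. Moreover, \(\partial c/c\) is never a non-zero integer. Extend \(\theta\) to \(\mathbf{c}((\tau))\supset K_{p}\) by \(\theta(c\tau^{n}):=(\partial c+nc)\tau^{n}\). The constants of this field lie in \(\mathbf{c}\).

A non-zero linear operator of order \(r\) over \(\mathbf{c}((\tau))\) can be written \(\mathcal{L}=\tau^{g}(\mathcal{L}_{0}(\theta)+O(\tau))\), with \(\mathcal{L}_{0}\neq0\) over \(\mathbf{c}\). One has \(\mathcal{L}_{0}(\theta)(c\tau^{n})=\tau^{n}\mathcal{L}_{0}(\partial+n)c\). Since \(\mathcal{L}_{0}(\theta)\) has at most \(r\) independent solutions,
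\begin{equation}\label{eq: nonres}
\ord\mathcal{L}y=g+\ord y,\quad\text{except for at most \(r\) values of \(\ord y\).}
\end{equation}

Let \(\mathcal{C}\) be the field of all sequences in \(\mathbf{c}((\tau))\). Define \(v\) on it as before, and set \(\O_{v}:=\{v\geq0\}\) and \(\m_{v}:=\{v>0\}\). The first assertion below is an instance of the lifting of residue fields in \cite[Section 7.1]{ADH}.

\begin{lemma}\label{lemma: coeff}
Any differential subfield of \(\O_{v}\) containing \(K\) lies in a differential subfield \(\mathbf{k}\subset\O_{v}\) which maps onto \(\O_{v}/\m_{v}\). Such a field \(\mathbf{k}\) contains every differentially algebraic \(f\in K_{p}\).
\end{lemma}

\begin{proof}
Take \(\mathbf{k}\) maximal, and let \(u\in\O_{v}\). If its residue \(\overline{u}\) were differentially transcendental over \(\mathbf{k}\), one could adjoin \(u\). So let \(G\) be the minimal differential polynomial of \(\overline{u}\), of order \(r\). Its separant does not vanish at \(\overline{u}\). In the \(N\)th term of \(G(u+Y)\), all the coefficients thus have order \(\geq-o(N)\), the linear part has \(g=o(N)\), and the constant term has order \(\geq2\beta N\) for some \(\beta>0\).

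For \(Y=\sum_{n\geq\beta N}c_{n}\tau^{n}\), the coefficient of \(\tau^{g+n}\) in \(G(u+Y)\) is zero if \(n<\beta N\). Otherwise it equals \(\mathcal{L}_{0}(\partial+n)c_{n}\), plus terms involving only the previous coefficients. By surjectivity, one can solve \(G(u+Y)=0\). Set \(u':=u+Y\). The differential field \(\mathbf{k}\langle u'\rangle\) is algebraic over \(\mathbf{k}(u',\dotsc,\theta^{r-1}u')\), whose \(r\) generators have algebraically independent residues. So it lies in \(\O_{v}\), and \(u'\in\mathbf{k}\).

Let now \(G\) be the minimal equation of \(f\) over \(K\), and let \(f'\in\mathbf{k}\) have the same residue as \(f\). Then \(G(f')\in\mathbf{k}\cap\m_{v}=\{0\}\). By \eqref{eq: nonres}, applied to the linearization of \(G\) at \(f\), no other solution of \(G\) agrees with \(f\) to very high order. Hence \(f'=f\).
\end{proof}

\subsubsection{Expansions}
Choose \(\mathbf{k}\) containing all the sequences in \(K\) of degree \(o(N)\). For \(\alpha\in\R\), set \(A_{\alpha}:=\mathbf{k}\cdot(\tau^{\lfloor\alpha N\rfloor})_{N}\). Then \(A:=\bigoplus_{\alpha}A_{\alpha}\) is a graded ring, and \(\theta A_{\alpha}\subset A_{\alpha}\). We work in the completion of the real-valued field \(\{v>-\infty\}/\{v=+\infty\}\), which contains \(\cK\) and \(A\).

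A finitely generated monoid \(\Gamma\subset\R_{\geq0}\) has finitely many elements below each bound. The series \(\sum_{\alpha\in\Gamma}y_{\alpha}\), with \(y_{\alpha}\in A_{\alpha}\), thus form a complete local ring \(R_{\Gamma}\) with residue field \(\mathbf{k}\). The next lemma follows the Newton polygon argument of Grigoriev and Singer \cite{GS}.

\begin{lemma}\label{lemma: grid}
A differentially algebraic \(y\in\cK^{\times}\) lies in \(A_{v(y)}\cdot R_{\Gamma}^{\times}\), for some finitely generated \(\Gamma\).
\end{lemma}

\begin{proof}
Set \(a_{0}:=0\). Recursively, set \(\alpha_{j}:=v(y-a_{j})\), let \(y_{j}\in A_{\alpha_{j}}\) be the leading term of \(y-a_{j}\), and set \(a_{j+1}:=a_{j}+y_{j}\). One may assume that this process does not stop, so that \((\alpha_{j})\) is strictly increasing.

For a differential polynomial \(G\) over \(A\), let \(\gamma_{i}\) be the least valuation of the coefficients of degree \(i\) in \(G(y+Y)\). Call \(G\) \textsl{stable} if \(\gamma_{0}<\gamma_{i}+i\alpha_{j}\) for all \(i\geq1\) and all large \(j\). An equation of \(y\) is not stable. Choose an unstable \(G\neq0\) of minimal degree. It is not constant, and its non-zero partial derivatives are stable. This implies that \(\gamma_{1}<\infty\) and that, for \(j\) large,
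\[
\gamma_{1}+\alpha_{j}<\gamma_{i}+i\alpha_{j}\qquad(i\geq2).
\]
As \(G\) is unstable and \((\alpha_{j})\) increases, the same inequality holds for \(i=0\). By \eqref{eq: nonres}, there is \(j_{0}\) such that, for \(j\geq j_{0}\), these inequalities hold and \(v(G(a_{j}))=\gamma_{1}+\alpha_{j}\).

The polynomial \(G(a_{j_{0}}+Y)\) has its coefficients in \(A\). If a coefficient of degree \(i\) has a non-zero component in \(A_{\sigma}\), the inequalities above give \(\sigma+(i-1)\alpha_{j_{0}}-\gamma_{1}\geq0\). Let \(\Gamma\) be generated by these finitely many numbers. Substituting \(Y=y_{j_{0}}+\dotsb+y_{j-1}\), one finds
\[
\gamma_{1}+\alpha_{j}=\sigma+\alpha_{j_{1}}+\dotsb+\alpha_{j_{i}}
\]
for one of these pairs \((i,\sigma)\) and some indexes \(j_{0}\leq j_{1},\dotsc,j_{i}<j\). By induction, \(\alpha_{j}-\alpha_{j_{0}}\in\Gamma\). In particular \(\alpha_{j}\to\infty\) and \(y=\sum_{j}y_{j}\). It remains to add to \(\Gamma\) the generators \(\alpha_{j}-\alpha_{0}\), \(j\leq j_{0}\).
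\end{proof}

\subsubsection{The model}
\begin{proposition}\label{prop: model}
An arithmetic differential field \(L\) has a model \(W\) such that, for each \(p\in S\), the local ring \(\O_{W,\xi_{p}}\) at the center \(\xi_{p}\) of \(v_{p}\) is stable under \(\delta\).
\end{proposition}

\begin{proof}
Fix \(p\). In \(L\), choose a maximal family \(u_{1},\dotsc,u_{a}\) of units with algebraically independent residues over \(K\), and a maximal family \(z_{1},\dotsc,z_{b}\) with \(\mathbb{Q}\)-independent valuations. We claim that \(L\) is algebraic over \(L_{0}:=K(u,z)\). Suppose instead that \(y\in L\) is transcendental over \(L_{0}\).

Choose \(\Gamma\) which works in Lemma \ref{lemma: grid} for \(y\), the \(u_{i}\) and the \(z_{i}\). Let \(y'\) be algebraic over \(L_{0}\), with \(y-y'\in A_{v(y)}R_{\Gamma}\); for instance \(y'=0\). Let \(e\) be the leading term of \(y-y'\). By maximality of the two families, there are \(n\geq1\) and a Laurent monomial \(z^{\nu}\) such that \(e^{n}/z^{\nu}\) is a unit, with residue algebraic over \(K(\overline{u})\). By Hensel's lemma, this residue lifts to some \(w\in R_{\Gamma}\) algebraic over \(K(u)\). Then \(y'':=y'+e\,(wz^{\nu}/e^{n})^{1/n}\) has the same properties as \(y'\), and \(v(y-y'')>v(y-y')\). These valuations lie in \(v(y)+\Gamma\). Iterating, one sees that \(y\) is a limit of elements algebraic over \(L_{0}\).

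On the other hand, any non-constant \(P\in L_{0}[Y]\) satisfies
\[
\dlog u\wedge\dlog z\wedge dy=\frac{P(y)}{P'(y)}\,\dlog u\wedge\dlog z\wedge\dlog P(y),
\]
where \(\dlog u\) and \(\dlog z\) stand for the wedge products over all indexes. Lemma \ref{lemma: forms}, applied to the canonical bundle of a fixed model of \(L_{0}(y)\), gives \(v(P'(y))\geq v(P(y))-C\), with \(C\) independent of \(P\). By Taylor's formula, no root \(y'\) of \(P\) satisfies \(v(y-y')>C\). This contradiction proves the claim.

Now choose \(W\) such that, for all \(p\in S\), the functions \(u_{i}\), \(\delta u_{i}\) and \(\delta z_{i}/z_{i}\) define morphisms to \(\P^{1}\), and the divisors of the \(z_{i}\) lie in a simple normal crossing divisor \(\Delta\). These functions have \(v_{p}\geq0\), so they are regular at \(\xi_{p}\).

By the claim, \(\xi_{p}\) has codimension at most \(b\). As the \(v_{p}(z_{i})\) are independent, exactly \(b\) components of \(\Delta\) pass through \(\xi_{p}\), and the matrix of orders of the \(z_{i}\) along them is invertible over \(\mathbb{Q}\). Therefore \(dt\), the \(du_{i}\) and the \(\dlog z_{i}\) form a basis of \(\Omega_{W/\Qb}(\log\Delta)\) at \(\xi_{p}\). The derivation \(\delta\) takes regular values on this basis.
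\end{proof}

\subsection{The positive foliation}\label{sse: foliation}
Fix an arithmetic differential field \(L\), and \(W\) as in Proposition \ref{prop: model}. Call a model \(X\to W\) \textsl{admissible} if it is an isomorphism near each \(\xi_{p}\). By resolution of singularities, admissible models form a directed set, and they resolve any rational map to a projective variety which is regular at the \(\xi_{p}\).

\begin{proposition}\label{prop: foliation}
There exists a differential field \(K\subset L_{1}\subset L\), algebraically closed in \(L\), such that:
\begin{enumerate}
\item for some \(\mu>0\), the foliation \(\cG:=\Der_{L_{1}}(L)\) has \(\mu_{\min}\geq\mu\) on all sufficiently high admissible models (a void condition if \(\cG=0\));
\item a smooth projective model \(F\) of \(L/L_{1}\) satisfies \(H^{1}(F,\O_{F})=0\);
\item each \(v_{p}\), \(p\in S\), is trivial on \(L_{1}\).
\end{enumerate}
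\end{proposition}

\begin{proof}
\textsl{Construction.} An \(L\)-subspace \(G\subset\Der_{K}(L)\) of codimension \(q\) defines a saturated subsheaf \(G_{X}\subset T_{X}\), and a saturated invertible subsheaf \(\cN_{X}(G):=\det(T_{X}/G_{X})^{*}\subset\Omega_{X}^{q}\). One has
\[
\deg G_{X}=\deg\cN_{X}(G)-\deg K_{X}.
\]
Forms pull back, so the two degrees on the right are non-decreasing in \(X\). They are bounded above: \(\deg K_{X}\leq0\) by Lemma \ref{lemma: vojta}, and \(G_{X}\) embeds in the pull-back of \(T_{W}\). So \(d(G):=\lim_{X}\deg G_{X}\) exists along admissible models, and is bounded above. Furthermore,
\[
\deg G_{X}\leq d(G)+\varepsilon_{X},\qquad d(G)+d(G')\leq d(G+G')+d(G\cap G'),
\]
where \(\varepsilon_{X}:=\sup_{X'}\deg K_{X'}-\deg K_{X}\) tends to \(0\) and does not depend on \(G\).

Set \(\varphi(r):=\sup_{\dim G=r}d(G)\), and let \(g\) be the least integer at which \(\varphi\) is maximal. By the second inequality, two distinct subspaces of dimension \(g\) cannot both have \(d\) very close to \(\varphi(g)\). So \(\varphi(g)\) is attained, by a subspace \(\cG\). By the first inequality, there is \(\mu>0\) such that, on high admissible models,
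\begin{equation}\label{eq: slopes}
\mu_{\min}(\cG_{X})\geq\mu,\qquad\mu_{\max}(T_{X}/\cG_{X})\leq o(1).
\end{equation}
The bracket \(\Lambda^{2}\cG_{X}\to T_{X}/\cG_{X}\) must then vanish. By \cite{CP}, one has \(\cG=\Der_{L_{1}}(L)\), where \(L_{1}\) is the field of first integrals, and \(F\) is rationally connected. This proves (1) and (2). From now on, write \(\cN_{X}:=\cN_{X}(\cG)\). One may assume that \(q>0\).

\textsl{Triviality of the valuations.} Suppose that \(v_{p}\) is non-trivial on \(L\). Let \(\m\) and \(\kappa\) be the maximal ideal and the residue field of \(\O_{W,\xi_{p}}\), and set \(\alpha:=\min v_{p}(\m)>0\). By \eqref{eq: slopes}, \(\deg\cN_{X}>-\alpha\) on some admissible \(X\). Let \(\omega\) generate \(\cN_{X}\) at \(\xi_{p}\). Since \(da=a\dlog a\), Lemma \ref{lemma: forms} shows that \(\omega\notin\m\,\Omega^{q}+d\m\wedge\Omega^{q-1}\). In other words, \(\omega\) has a non-zero image in \(\Omega^{q}_{\kappa/K}\).

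So the foliation is regular at \(\xi_{p}\), and its vector fields surject onto \((\m/\m^{2})^{*}\). For any non-zero \(a\in\m\), one of them lowers the \(\m\)-adic order of \(a\). Hence no \(\cG\)-invariant divisor passes through \(\xi_{p}\). The zeros and poles of an element of \(L_{1}^{\times}\) are invariant, so this element is a unit at \(\xi_{p}\). This proves (3).

\textsl{Stability under \(\delta\).} Embed a high admissible model \(X\) in a projective space, with coordinates \(y_{i}\) and hyperplane bundle \(H\). The differentially homogeneous polynomials of degree two,
\[
y_{i}y_{j}\qquad\text{and}\qquad y_{i}\,\delta y_{j}-y_{j}\,\delta y_{i},
\]
define a rational map which is regular at the \(\xi_{p}\). Resolve it on an admissible \(X'\to X\). Its line bundle is \(2H+D\), with \(D\geq0\). On polynomials of degree at most \(n\), these expressions have degree at most \(2n\). Hence \(\deg D=0\). Outside \(D\), the derivation \(\delta\) maps local sections of \(\O_{X}\) into \(\O_{X'}\).

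Let \(b_{1},\dotsc,b_{q}\) be a transcendence basis of \(L_{1}\), and \(\omega:=db_{1}\wedge\dotsb\wedge db_{q}\). For \(\partial\in\cG\), the Lie derivative of \(\omega\) satisfies
\[
\iota_{\partial}\operatorname{Lie}_{\delta}\omega=\sum_{j}\pm\,\partial(\delta b_{j})\,db_{1}\wedge\dotsb\wedge\widehat{db_{j}}\wedge\dotsb\wedge db_{q}.
\]
The left-hand side is \(L\)-linear in \(\partial\) and in \(\omega\), because \(\iota_{\partial}\omega=0\). Outside a subset of codimension two in \(X'\), it thus defines, for some \(n\), a morphism
\[
\cG_{X'}\otimes\cN_{X}\longrightarrow(T_{X'}/\cG_{X'})\otimes\cN_{X'}(nD).
\]
Since \(\deg\cN_{X}\) converges, \eqref{eq: slopes} forces this morphism to vanish for \(X\) high enough. So \(\delta b_{j}\in L_{1}\) for all \(j\), and \(\delta L_{1}\subset L_{1}\).
\end{proof}

\subsection{Linearity along the fibers}
Keep the notations of Proposition \ref{prop: foliation}, and set \(g:=\dim\cG\).

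\subsubsection{A rank estimate}
The following lemma is a Wronskian variant of the estimate behind the algebraicity theorems of \cite{Bost} and \cite{CP}.

\begin{lemma}\label{lemma: rank}
On a high admissible model \(X\), let \(\cJ\) be a vector bundle of rank \(R\) with \(\mu_{\max}(\cJ)\leq h\), where \(h\geq0\). The \(L_{1}\)-span of \(H^{0}(X,\cJ)\) has dimension \(\rho\leq2R\,(1+2h/\mu)^{g}\).
\end{lemma}

\begin{proof}
Work on the open set where \(\cG_{X}\) is a sub-bundle, whose complement has codimension at least two. The jets along the leaves of the global sections, taken to a large order, generate a sheaf of non-negative degree. By the Wronskian criterion, its rank is \(\rho\).

This sheaf is filtered, with graded pieces of ranks \(\rho_{j}\) contained in \(S^{j}\cG_{X}^{*}\otimes\cJ\). Hence \(\sum_{j}\rho_{j}(h-j\mu)\geq0\), and the indexes \(j\leq2h/\mu\) account for at least half of \(\rho\). They contribute at most \(R(1+2h/\mu)^{g}\).
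\end{proof}

\subsubsection{The flow is rational}
Let \(\phi_{T}\colon L\to L[[T]]\), \(a\mapsto\sum_{i}\delta^{i}a\,T^{i}/i!\), be the formal flow of \(\delta\).

\begin{proposition}\label{prop: flow}
One has \(\phi_{T}(L)\subset\Frac(L\otimes_{L_{1}}L_{1}[[T]])\).
\end{proposition}

\begin{proof}
Otherwise, the inclusion fails for some \(a\in L\) regular at all the \(\xi_{p}\), as such elements generate \(L\). For \(r\geq1\), set \(\Lambda:=L_{1}[[T_{1},\dotsc,T_{r}]]\), and consider the \(2^{r}\) series
\[
a_{I}:=\prod_{i\in I}\phi_{T_{i}}(a),\qquad I\subset\{1,\dotsc,r\}.
\]
They are linearly independent over \(\Lambda\). Indeed, write a relation as \(P+Q\,\phi_{T_{r}}(a)=0\), where \(P\) and \(Q\) involve the \(a_{I}\) with \(r\notin I\). The coefficients of \(P\) and \(Q\) with respect to \(T_{1},\dotsc,T_{r-1}\) lie in \(L\otimes_{L_{1}}L_{1}[[T_{r}]]\). So \(P=Q=0\), and one concludes by induction on \(r\).

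Applying suitable \(L_{1}\)-linear forms \(L\to L_{1}\) to the coefficients of the \(a_{I}\), one therefore gets a square matrix over \(\Lambda\), of size \(2^{r}\), with non-zero determinant. It follows that the products \(T^{\nu}a_{I}\) span, inside \(L[T_{1},\dotsc,T_{r}]/(T_{1}^{k},\dotsc,T_{r}^{k})\), an \(L_{1}\)-space of dimension at least \(2^{r}(k-O(1))^{r}\) as \(k\to\infty\).

These products generate a sheaf of rank \(k^{r}\). It is free near the \(\xi_{p}\), where all the \(\delta^{i}a\) are regular. So, on a high admissible model, they generate a vector bundle \(\cJ\), pulled back from a Grassmannian. The bundle \(s_{N}^{*}\cJ\) on \(\P^{1}\) is generated by their \(N\)th terms. If \(Q_{N}\) is the denominator of \(a_{N}\), multiplication by \(\prod_{i}Q_{N}(t+T_{i})\) embeds it in a sum of copies of \(\O(r\deg a_{N})\). Taking exterior powers, one deduces that \(\mu_{\max}(\cJ)\leq rh\), where \(h:=\lim\deg a_{N}/N\).

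Apply Lemma \ref{lemma: rank}, and let \(k\to\infty\). This gives \(2^{r}\leq2(1+2rh/\mu)^{g}\), which is false for \(r\) large.
\end{proof}

\subsubsection{The structure theorem}
Passing from a rational flow to a linear one is a classical theme (see \cite{Buium}). We give a direct argument.

\begin{theorem}\label{thm: structure}
Let \(L\) be an arithmetic differential field, and \(x\in\P^{m-1}(L)\). There exist a differential field \(K\subset L_{1}\subset L\) on which the \(v_{p}\), \(p\in S\), are trivial, a finite-dimensional \(L_{1}\)-subspace \(\cM\subset L\) containing homogeneous coordinates of \(x\), and \(\zeta\in L\), such that
\[
(\delta-\zeta)\cM\subset\cM.
\]
\end{theorem}

\begin{proof}
Take \(L_{1}\) and \(F\) as in Proposition \ref{prop: foliation}. By Proposition \ref{prop: flow}, \(\phi_{T}(x)\) is a rational map from \(F_{L_{1}((T))}\) to \(\P^{m-1}\). It is given by sections of a line bundle, without common divisor. This line bundle extends over \(L_{1}[[T]]\). Since \(H^{1}(F,\O_{F})=0\), it is the pull-back of an invertible subsheaf \(H\subset L\) on \(F\). So \(\phi_{T}(x)=[y(T)]\), where
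\[
y(T)\in H^{0}(F,H)^{m}\otimes_{L_{1}}L_{1}[[T]],\qquad y(0)\neq0.
\]
Let \(\cM\) be the \(L_{1}\)-span of all the coefficients of \(y(T)\).

Let \(T'\) be another variable, and apply \(\phi_{T'}\) coefficientwise. By the group law,
\begin{equation}\label{eq: cocycle}
\phi_{T'}(y(T))=c\cdot y(T+T'),\qquad c\in1+T'L[[T,T']].
\end{equation}
By Proposition \ref{prop: flow}, \(\phi_{T'}\) is a semi-linear birational self-map of \(F_{L_{1}((T'))}\), with inverse \(\phi_{-T'}\). It restricts to an isomorphism between dense open subsets \(U\) and \(U'\), on which one may assume that \(H=\O\).

Extend the scalars to \(\Lambda':=\Frac L_{1}[[T,T']]\). The two vectors in \eqref{eq: cocycle} are regular and without common divisor on \(U_{\Lambda'}\), so that \(c\) is a unit there. As \(L_{1}((T'))\) is algebraically closed in \(\Lambda'\), the divisor of \(c\) on \(F_{\Lambda'}\) comes from a principal divisor on \(F_{L_{1}((T'))}\). Thus \(c\) is the product of an element of \(\Lambda'\) and of a function independent of \(T\).

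Consequently \(\partial_{T}c/c\) is killed by \(\cG\), i.e. has its coefficients in \(L_{1}\). The coefficient of \(T'\) in \(c\) is therefore \(\zeta+\lambda(T)\), with \(\zeta\in L\) and \(\lambda\in L_{1}[[T]]\). Taking the coefficient of \(T'\) in \eqref{eq: cocycle} gives
\[
(\delta-\zeta)\,y(T)=\partial_{T}y(T)+\lambda(T)\,y(T),
\]
whence \((\delta-\zeta)\cM\subset\cM\).
\end{proof}

\subsection{End of the proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{thm: key}]
Let \(x=[e_{1}]\) be a dominant line. By Theorem \ref{thm: DA}, one can apply Theorem \ref{thm: structure} to the differential field that it generates. Fix \(p\in S\). Let \(E\subset K_{p}\) be the differential field generated by the coefficients of the \(\ell_{p,j}\), and let \(K_{p}^{\mathrm{lin}}\) be the field of fractions of the ring of \(D\)-finite elements of \(K_{p}\). Set \(\epsilon_{p}:=\lambda_{1}\) if \(p=\infty\), and \(\epsilon_{p}:=0\) otherwise. For \(c\in\R\), consider the \(E\)-vector space
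\[
U^{c}:=\{\text{linear forms }\ell\text{ over }E\ |\ v_{p}(\ell(e_{1}))\geq c+\epsilon_{p}\}.
\]
We claim that \(U^{c}\otimes_{E}K_{p}\) is defined over \(K_{p}^{\mathrm{lin}}\).

Observe first that, for any connection over \(K\), a horizontal \(K_{p}\)-subspace is defined over \(K_{p}^{\mathrm{lin}}\). Indeed, its Pl\"ucker vector \(w\) satisfies \(\nabla w=uw\) with \(u\in K_{p}\). Write \(u=u_{0}+\delta a/a\), with \(u_{0}\in K\) and \(a\in K_{p}^{\times}\). Then \(w/a\) solves a linear system over \(K\).

By Lemma \ref{lemma: coeff}, \(v_{p}\) is trivial on the compositum \(L_{1}E\). Applying \(\delta-\zeta\) to an element of \(\cM\) of least valuation shows that \(v_{p}(\zeta)\geq0\). So each condition \(v_{p}\geq c'\) defines an \(L_{1}E\)-subspace of \(\cM\otimes_{L_{1}}L_{1}E\), horizontal for the connection \(\delta-\zeta\). For a suitable \(c'\), the space \(U^{c}\) consists of the forms sent into this subspace by evaluation at the coordinates of \(x\) lying in \(\cM\).

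In a basis of \(\cM\), the connection and the evaluation map are matrices of sequences in \(K\), and the subspace is given by a matrix of sequences in \(E\). For almost all \(N\), their \(N\)th terms define a connection over \(K\), a \(K\)-linear map, and a horizontal \(E\)-subspace. Let \(U_{N}\) be the preimage of this subspace. By the observation above, \(U_{N}\otimes_{E}K_{p}\) is defined over \(K_{p}^{\mathrm{lin}}\). A form lies in \(U^{c}\) if and only if it lies in almost all the \(U_{N}\). So \(U^{c}\) is the intersection of those \(U_{N}\) which contain it, and the claim follows.

The spaces \(U^{c}\otimes_{E}K_{p}\), for \(c\in\{c_{p,1},\dotsc,c_{p,m}\}\), form a flag, and \(\ell_{p,j}\in U^{c_{p,j}}\) by \eqref{eq: basis}. By the claim, this flag has an adapted basis \((\ell'_{p,j})_{j}\) with \(D\)-finite coefficients. Let \(c'_{p,j}\) be the largest of these values \(c\) such that \(\ell'_{p,j}\in U^{c}\otimes_{E}K_{p}\).

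Doing so for all \(p\in S\) defines new bundles \(\cE'_{N}\), with limit slopes \(\lambda'_{b}\). Up to a bounded twist, \(\cE'_{N}\subset\cE_{N}\), so that \(\lambda'_{2}\leq\lambda_{2}\). By definition of \(U^{c}\), the line \(x_{N}\) still has degree at least \(\lambda_{1}N-o(N)\) in \(\cE'_{N}\). Hence \(x\) is the dominant line for the new forms and weights. By Proposition \ref{prop: linear}, it is constant.
\end{proof}

\section{Application: Pad\'e--Hermite approximants and gaps}\label{se: appli}
\begin{proof}[Proof of the Corollary]
Argue by induction on \(m\), the case \(m=1\) being clear. One may assume that the \(A_{j}\) have no common factor, so that \(h:=h(A_{1},\dotsc,A_{m})=\max_{j}\deg A_{j}\). Apply the Main Theorem with the forms \(\sum_{j}f_{j}X_{j},X_{2},\dotsc,X_{m}\) at \(0\), and the coordinate forms at \(\infty\). Outside finitely many hyperplanes, it gives
\[
\ord_{0}\Big(\sum_{j}A_{j}f_{j}\Big)+\sum_{j}(h-\deg A_{j})\leq(m+\varepsilon)h+C,
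\]
which is the required inequality. On an exceptional hyperplane \(\sum_{j}B_{j}X_{j}=0\), with say \(B_{m}=1\), one has
\[
\sum_{j}A_{j}f_{j}=\sum_{j<m}A_{j}(f_{j}-B_{j}f_{m}).
\]
The series \(f_{j}-B_{j}f_{m}\) are differentially algebraic and independent over \(K\), so the induction hypothesis applies.

Finally, apply the inequality to the pair \((f,1)\). It gives
\[
\ord_{0}(f-P/Q)\leq(2+\varepsilon)\max(\deg P,\deg Q)+C,
\]
which is the bound that Kolchin asked for; Pad\'e approximants show that \(2\) cannot be lowered. With \(Q=1\) and \(P\) a partial sum of \(f\), the same inequality reads \(n_{j+1}\leq(1+\varepsilon)n_{j}+C\).
\end{proof}

\end{document}
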